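\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
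\newcommand{\PD}{\mathrm{PD}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Susp}{Susp}

\title{Exact sequences for tropicalizations of locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first page of the tropical spectral sequence of a locally symmetric variety is a resolution of its top-weight cohomology. For $\cA_g[m]$ this expresses the top-weight Betti numbers in every degree through congruence subgroups of general linear groups, and we refine it to a wedge decomposition of the tropical link. In the unitary case we treat imaginary quadratic fields of any class number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

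This paper computes the spectral sequence that Assaf, Brandt, Bruce, Chan and Vlad \cite{ABBCV} attach to the tropicalization of a locally symmetric variety. We then apply the result to special unitary groups and to level structures on $\cA_g$.

Let $\G$ be a connected $\Q$-simple algebraic group of $\Q$-rank $r$ whose symmetric space $D$ is Hermitian, possibly reducible. Let $\Gamma\subset\G(\R)^\circ\cap\G(\Q)$ be any arithmetic subgroup, and put $X=\Gamma\backslash D$ and $d=\dim_{\mathbb C}X$. Each rational boundary component $F$, including $D$ itself, has an open cone $C(F)$. The stabilizer $\Gamma_F$ acts on $C(F)$, and $\ov\Gamma_F$ denotes the quotient that acts faithfully. We write $\rk F\in\{0,\dots,r\}$ for the $\Q$-rank of the cone, and $\Pi_p$ for a set of $\Gamma$-orbit representatives of the $F$ with $\rk F=p$.

The tropicalization $X^\trop$ is stratified by the spaces $C(F)/\ov\Gamma_F$. Filtering it by rank gives the spectral sequence of \cite[Theorem B]{ABBCV}:
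\begin{equation}\label{eq:ss}
E^1_{p,q}=\bigoplus_{F\in\Pi_p}H^\BM_{p+q}\big(C(F)/\ov\Gamma_F;\Q\big)\ \Longrightarrow\ H^\BM_{p+q}(X^\trop;\Q)\cong\Gr^W_{2d}H^{2d-p-q}(X;\Q).
\end{equation}
In \cite{ABBCV} the abutment is read off in the degrees near $d$ where no differential can be nonzero. We show that in all degrees the second page is concentrated in the last column.

\begin{maintheorem}\label{main:exact}
For every $X$ as above and every $q$, the edge map and the differentials $d^1$ of \eqref{eq:ss} form an exact sequence
\[
0\to\Gr^W_{2d}H^{2d-r-q}(X;\Q)\to E^1_{r,q}\to E^1_{r-1,q}\to\cdots\to E^1_{0,q}\to0 .
\]
\end{maintheorem}

\noindent See Theorem~\ref{thm:main}, which also gives a direct sum decomposition of the top-weight cohomology. The corresponding statement for $H^\BM_*(X^\trop;\Z)$ is false, already for a congruence subgroup of $\Sp_6(\Z)$; see Example~\ref{ex:torsion}.

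\bigskip
\noindent{\bf The unitary case.}
Let $E$ be an imaginary quadratic field with ring of integers $R$. For a finitely generated projective $R$-module $P$, let $\PD(P)$ be the cone of positive definite Hermitian forms on the dual of $P\otimes\R$. Let $\PD(P)^{\rm rt}$ be its rational closure. Section~\ref{sec:unitary} defines a special unitary locally symmetric variety $\cA_{g+1,g}$ of signature $(g+1,g)$.

\begin{maintheorem}\label{main:unitary}
The following hold for every imaginary quadratic field $E$.
\begin{enumerate}
\item The rank spectral sequence of $\varinjlim_q\PD(R^q)^{\rm rt}/\GL_q(R)$ has $E^2=0$. Its first page is $E^1_{s,t}=\bigoplus_PH^\BM_{s+t}(\PD(P)/\GL(P);\Q)$, summed over the isomorphism classes of rank $s$.
\item For every arithmetic $\Gamma\subset\GL_{n+1}(E)$ and $0\le k<2n-2$, there is a canonical surjection
\[H^{2n+k}(\Gamma;\Q)\longrightarrow\bigoplus_WH^k(\ov\Gamma_W;\Q),\]
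where $W$ runs over the $\Gamma$-orbits of hyperplanes in $E^{n+1}$.
\item The bigraded vector space $\bigoplus_{g,k}W_0H^{g+k}_c(\cA_{g+1,g};\Q)$ admits the structure of a graded-cocommutative Hopf algebra.
\end{enumerate}
\end{maintheorem}

\noindent These statements extend Theorem D, Corollary E and Theorem F of \cite{ABBCV}, which concern nine, nine and seven fields of class number one. In (3) the signature $(g,g)$ used there has been changed to $(g+1,g)$. For those seven fields the change does not alter the tropicalization.

\bigskip
\noindent{\bf Abelian varieties with level structure.}
Now let $X=\cA_g[m]$, so that $d=\binom{g+1}2$. Let $\pi_{g,p,m}$ be the number of $\Sp_{2g}(\Z)[m]$-orbits of $p$-dimensional isotropic subspaces of $\Q^{2g}$; see \eqref{eq:pi} for its value. Put $b_p(i)=\dim H^i(\GL_p(\Z)[m];\Q_{\rm or})$, where $\Q_{\rm or}=\det^{p+1}$.

\begin{maintheorem}\label{main:betti}
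For all $g,m\ge1$ and all integers $k$,
\[
\dim\Gr^W_{2d}H^{d+k}(\cA_g[m];\Q)=\sum_{p=0}^g(-1)^{g-p}\,\pi_{g,p,m}\;b_p\!\left(k-\tbinom g2+\tbinom p2\right).
\]
\end{maintheorem}

\noindent For $k\le g-2$ only the term $p=g$ is present, and inserting Borel's stable cohomology gives \cite[Theorem G]{ABBCV}. We do not evaluate the unstable numbers $b_p(i)$. The formulas are triangular in $g$, so they show that knowing those numbers is equivalent to knowing the top-weight Betti numbers of all the $\cA_g[m]$.

For this family the exactness holds at the level of homotopy types. Let $Y_p$ be the link of $\PD_p^{\rm rt}/\GL_p(\Z)[m]$, where $\PD_p^{\rm rt}$ is the cone of positive semidefinite real $p\times p$ matrices with rational kernel. Thus $Y_0=\emptyset=S^{-1}$, the space $Y_1$ is a point, and for $m\ge3$ the space $Y_2$ is the compact modular curve of level $m$. Define integers $s_n$ by $\sum_{p=0}^n(-1)^{n-p}\pi_{n,p,m}\,s_{n-p}=1$ for $n\ge0$.

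\begin{maintheorem}\label{main:homotopy}
Let $g\ge2$ and $m\ge3$. The link $LA_g^\trop[m]$ is $(g-2)$-connected, and
\[
LA_g^\trop[m]\ \simeq\ \bigvee_{p=0}^g\ \bigvee_{\pi_{g,p,m}\,s_{g-p}}\Susp^{g-p}Y_p .
\]
Moreover $0\to H^\BM_{g+q}(A_g^\trop[m])\to E^1_{g,q}\to\cdots\to E^1_{0,q}\to0$ is exact with arbitrary constant coefficients.
\end{maintheorem}

\noindent For $g=2$ this wedge of surfaces and circles was found in \cite{ABBCV2}, which asks for descriptions when $g\ge3$.

\subsection*{Earlier work and context}

{\bf The spectral sequence.}
Odaka and Oshima \cite{OO} proposed using the stratification of $X^\trop$ to relate the cohomology of $\Gamma$ to that of the groups $\ov\Gamma_F$. Ma \cite{Ma} constructed closely related corank spectral sequences and observed their degeneration in a range. For $\cA_g$ without level structure, exactness follows from the acyclic inflation complex of \cite{BBCMMW}; see also \cite{BCGP}. Inflation adds to a form the square of one new basis vector, and it works because that vector is unique up to symmetry. In general there are many inequivalent choices, and our task is to control the space of choices. A different approach, through comodule structures, gives lower bounds for the full cohomology of symplectic congruence groups \cite{MPalP}.

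{\bf Buildings.}
The space of choices is governed by a quotient of a Tits building. That the Steinberg module surjects onto the top homology of such a quotient is known for $\SL_n$ and $\Sp_{2n}$ over number rings \cite{CFP,BH}, and at prime level over $\Z$ \cite{MPP,CS}. We need this for arbitrary groups and levels, and we prove it by averaging cones toward a random chamber. Averaged cones in buildings are familiar from work on coboundary expansion \cite{LMM}.

{\bf Other borrowed ideas.}
The complex $K$ of Section~\ref{sec:cones} is modeled on the Lee--Szczarba resolution \cite{LS}. Section~\ref{sec:exact} follows the pattern of the poset fiber theorem of \cite{BWW}. Lemma~\ref{lem:conn} uses Maazen's Euclidean algorithm argument \cite{Maa}. Its linear case for prime $m$ is essentially in \cite{MPP}, and symplectic analogues over $\Z$ are in \cite{vdKL}.

\part{The spectral sequence of a tropicalization}

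\section{Cones and chain complexes}\label{sec:cones}

Homology has rational coefficients unless we say otherwise. A group written as a subscript on a complex or a vector space denotes coinvariants.

\subsection{Two settings}
We treat the following settings together.
\begin{itemize}
\item[(S)] The data $\G,D,\Gamma$ are as in the introduction. The poset $\cT$ consists of the rational boundary components, with $F'\le F$ when $F\subset\ov{F'}$.
\item[(L)] $V$ is an $r$-dimensional vector space over $\Q$ or over an imaginary quadratic field, and $\Gamma\subset\GL(V)$ is arithmetic. The poset $\cT$ consists of the subspaces of $V$, and $\rk F=\dim F$. The cone $C(F)$ consists of the positive definite symmetric or Hermitian forms on the dual of $F\otimes\R$.
\end{itemize}
In both, $\cT$ has a least element $0$, with $C(0)=\{0\}$.

We recall the structure of (S) from \cite[\S\S2--3]{BB} and \cite[Chapter III]{AMRT}. The relative roots are $\pm e_i\pm e_j$ and $\pm2e_i$, possibly together with $\pm e_i$, for $1\le i,j\le r$. The order complex of $\cT\setminus\{0\}$ is the rational Tits building, with types given by rank. The standard component $F_p$ of rank $p$ belongs to the maximal parabolic subgroup omitting the $p$-th simple root. Its cone is open in the sum of the real root spaces of $e_i+e_j$ for $i\le j\le p$. As the building has type $C_r$, the poset $\cT$ is that of the singular subspaces of a polar space. Hence in both settings every bounded subset of $\cT$ has a join.

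We use three standard facts \cite[II.3, II.4, III.4]{AMRT}; see also \cite[\S1]{ABBCV}.
\begin{itemize}
\item[(F1)] $C(F)^*=\bigsqcup_{F'\le F}C(F')$ is a convex cone, and each $C(F')^*$ is a face of it. So if $x_i\in C(F_i)$ and $F_1,\dots,F_n$ have join $F$, then $\sum x_i\in C(F)$.
\item[(F2)] $\ov\Gamma_F$ acts on $C(F)$ with finite stabilizers.
\item[(F3)] There is a simplicial $\Gamma$-admissible collection $\Sigma=\{\Sigma_F\}$. The fan $\Sigma_F$ has support $C(F)^*$, and each rational polyhedral cone in $C(F)^*$ is covered by finitely many of its cones.
\end{itemize}
In both settings $X^\trop$ is $\big(\bigsqcup_FC(F)\big)/\Gamma$, with the weak topology given by the cones of $\Sigma$. The union of the strata of rank at most $p$ is denoted $\Fil_pX^\trop$.

\begin{lemma}\label{lem:split}
For each $F\in\cT$ there are commuting subgroups $\Gamma_\ell,\Gamma_h\subset\Gamma_F$ with the following properties.
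\begin{enumerate}
\item $\Gamma_\ell$ acts trivially on $\cT_{>F}$, and $\Gamma_h$ acts trivially on $C(F)^*$. Modulo the elements acting trivially on both, $\Gamma_\ell\Gamma_h$ has finite index in $\Gamma_F$.
\item For each $F'>F$, the group $\Gamma_\ell$ fixes a nonzero point of $C(F')^*$.
\item The order complex of $\cT_{>F}$, with $V$ removed in setting {\rm(L)}, is empty or is the building of a simply connected $\Q$-simple group $\mathbb H$. In the latter case $\Gamma_h$ acts on it as an arithmetic subgroup of $\mathbb H(\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (L), choose a complement $F^c$ and set $\Gamma_\ell=\Gamma\cap\GL(F)$ and $\Gamma_h=\Gamma\cap\SL(F^c)$. The index in (1) is finite because the unit group is finite. For (2), take the rank one form $vv^*$ with $0\ne v\in F'\cap F^c$. For (3), take $\mathbb H=\SL(F^c)$, regarded as a group over $\Q$.

In (S), we may assume $F=F_p$. Let $\G_h$ be generated by the root groups of the roots in the span of $e_{p+1},\dots,e_r$. It is a normal subgroup of the standard Levi subgroup $\mathbb L$ of the normalizer of $F$. It is trivial if $p=r$. Otherwise it is $\Q$-simple with building $\cT_{>F}$. Let $\mathbb H$ be its simply connected cover and $\G_\ell$ its connected centralizer in $\mathbb L$. Put $\Gamma_\ell=\Gamma\cap\G_\ell(\Q)$, and let $\Gamma_h\subset\Gamma$ be the image of a small arithmetic subgroup of $\mathbb H(\Q)$.

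The unipotent radical of the normalizer acts trivially on $C(F)$ and on $\cT_{>F}$. The group $\G_h$ centralizes $C(F)$, because the sum of a root of $\G_h$ and a root $e_i+e_j$ with $i,j\le p$ is neither zero nor a root. Since $\G_\ell\times\mathbb H\to\mathbb L$ is an isogeny, and isogenies preserve arithmeticity, we obtain (1) and (3).

Any $F'>F$ equals $hF_{p'}$ with $h\in\mathbb H(\Q)$ and $p'>p$. The root space of $2e_{p+1}$ contains a rank one boundary cone of $C(F_{p'})$. Its translate by $h$ lies in $C(F')^*$ and in the Lie algebra of $\G_h$, so $\Gamma_\ell$ fixes it pointwise.
\end{proof}

\subsection{A multiplicative chain complex}
Let $K(F)$ be the exterior algebra over $\Q$ on degree one symbols $[x]$, for $x\in C(F)^*\setminus\{0\}$. Its differential is the derivation with $\partial[x]=1$. An exterior algebra of this kind on a nonempty set is acyclic, since multiplication by any one symbol is a contraction.

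Let $K$ be the complex spanned by the monomials of all the $K(F)$. The \emph{support} of a monomial is the least $F$ such that it lies in $K(F)$. Let $K^p\subset K$ be spanned by the monomials whose support has rank at most $p$. Then $K^p/K^{p-1}=\bigoplus_{\rk F=p}K[F]$, where $K[F]$ is spanned by the monomials with support $F$.

\begin{proposition}\label{prop:K}
There are isomorphisms $H_*(K^p_\Gamma)\cong H^\BM_*(\Fil_pX^\trop)$, compatible as $p$ varies. Likewise $H_*(K(F)_{\Gamma'})\cong H_*^\BM(C(F)^*/\Gamma')$ for each $\Gamma'\subset\Gamma_F$ whose image in $\ov\Gamma_F$ has finite index.
\end{proposition}

\begin{proof}
Let $\cC(F)$ be the cellular chain complex of $\Sigma_F$, with $n$-dimensional cones in degree $n$. Define $\cC^p$ and $\cC[F]$ as for $K$. Both statements hold for $\cC$ by \cite[\S1.1]{ABBCV}. Sending an oriented cone to the wedge of its primitive generators embeds $\cC$ in $K$ equivariantly.

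We have $\cC(0)=K(0)=\Q$. For $F\neq0$ the complex $\cC(F)$ is acyclic. Indeed, a cycle involves finitely many cones, and their convex hull has contractible link and lies in a finite subfan by (F3). Thus every $\cC(F)\to K(F)$ is a quasi-isomorphism. By induction on rank, so is every $\cC[F]\to K[F]$.

An element of $\ov\Gamma_F$ that fixes a monomial of $K[F]$ up to sign fixes the sum of its entries. By (F1) and (F2) there are finitely many such elements. So $\cC[F]$ and $K[F]$ are nonnegatively graded complexes of projective $\Q\ov\Gamma_F$-modules, and the quasi-isomorphism survives on passing to coinvariants. Induction along the rank filtration finishes the proof.
\end{proof}

\section{Arithmetic quotients of Tits buildings}\label{sec:buildings}

In this section only, $\G$ is any simply connected $\Q$-simple group of $\Q$-rank $n\ge1$, and $\Gamma\subset\G(\Q)$ is any arithmetic subgroup. Let $T$ be the rational Tits building. For $J\subset\{1,\dots,n\}$, let $T_J$ be the full subcomplex on the vertices with type in $J$. Buildings are Cohen--Macaulay, and type-selected subcomplexes inherit this property \cite[\S11]{Bjo}. Hence $\widetilde H_*(T_J)$ is concentrated in degree $|J|-1$.

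\begin{proposition}\label{prop:building}
The map $\widetilde H_*(T_J)\to\widetilde H_*(T_J/\Gamma)$ is surjective.
\end{proposition}

This is clear if $n=1$ or $J=\emptyset$, so assume otherwise. We may use real coefficients, and by transfer we may replace $\Gamma$ by a subgroup of finite index.

\subsection{Algebraic preliminaries}
Fix opposite minimal parabolic $\Q$-subgroups $\mathbb{MN}$ and $\mathbb{MN}^-$, with simple roots $\alpha_1,\dots,\alpha_n$ and standard apartment $\sA$. The group $\mathbb M(\Q)$ fixes $\sA$ pointwise. For an indivisible root $\alpha$, the root group $\UU_\alpha(\Q)$ fixes the half-apartment $\{\alpha\ge0\}$ pointwise.

For $I\subset\{1,\dots,n\}$, let $\sigma_I$ be the face of the fundamental chamber on which $\alpha_i=0$ for $i\in I$; the empty face is allowed. Its stabilizer is generated by $\mathbb M(\Q)$, $\mathbb N(\Q)$, and the $\UU_{-\alpha_i}(\Q)$ with $i\in I$. Let $\G_i$ be the simply connected semisimple group generated by $\UU_{\pm\alpha_i}$. The group $\mathbb M_i=\mathbb M\cap\G_i$ is connected and reductive.

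Write $\Q_S=\prod_{v\in S}\Q_v$ for a finite set $S$ of primes. We use the following theorems.
\begin{itemize}
\item[(i)] The completion $\widehat G$ of $\G(\Q)$ with respect to its arithmetic subgroups is a finite central extension of $\G(\mathbb A_f)$. This combines strong approximation \cite[Theorem 7.12]{PlR} with Raghunathan's theorem for rank $n\ge2$ \cite{Rag,PrR}.
\item[(ii)] $\G(\Q_S)$ is perfect, and $\G_i(\Q_S)$ is generated by $\UU_{\pm\alpha_i}(\Q_S)$. This follows from the Kneser--Tits theorem over local fields \cite[Theorem 7.6]{PlR} and \cite[\S6]{BT}.
\item[(iii)] $T/\Gamma$ is finite. An $S$-arithmetic subgroup of $\mathbb M_i$ is a lattice in $\big(\mathbb M_i(\R)/Z_i\big)\times\mathbb M_i(\Q_S)$, where $Z_i$ is the identity component of the real points of the $\Q$-split center \cite{Bor}.
\end{itemize}

\begin{lemma}\label{lem:completion}
After shrinking $\Gamma$, the following holds for every finite $\Omega\subset\G(\Q)$. There is an $S$-arithmetic group $\Gamma_S\supset\Gamma\cup\Omega$ that lifts to a dense subgroup of a finite central topological extension $G$ of $\G(\Q_S)$, in such a way that:
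\begin{enumerate}
\item $\Gamma=\Gamma_S\cap\sK$ for a compact open subgroup $\sK\subset G$;
\item if $\UU$ is $\mathbb N$ or a root group, then the closure of $\Gamma_S\cap\UU(\Q)$ in $G$ maps isomorphically onto $\UU(\Q_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $\Gamma$ so that its closure $\widehat\Gamma\subset\widehat G$ injects into $\G(\mathbb A_f)$. For large $S$ we have $\widehat\Gamma=\sK\times\sK^S$, with factors at and away from $S$, and the components of $\Omega$ away from $S$ lie in the image of $\sK^S$. Let $G\subset\widehat G$ be the preimage of $\G(\Q_S)$. It commutes with $\sK^S$, because the extension is central and $\G(\Q_S)$ is perfect. So $G\times\sK^S$ is an open subgroup of $\widehat G$. Let $\Gamma_S$ be its intersection with $\G(\Q)$, projected to $G$. This gives density and (1).

The arithmetic and congruence topologies agree on a unipotent group. Hence the closure of $\UU(\Q)$ in $\widehat G$ is a copy of $\UU(\mathbb A_f)$. For large $S$, its integral points away from $S$ lie in the open subgroup $\widehat\Gamma$, and so in $\sK^S$. This gives (2).
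\end{proof}

For a congruence subgroup one can take $G=\G(\Q_S)$, and Raghunathan's theorem is not needed.

Fix these data. Let $N,U_\alpha\subset G$ be the closures in (2). Let $M$ and $P^-$ be the preimages of $\mathbb M(\Q_S)$ and $\mathbb{MN}^-(\Q_S)$, and put $\Gamma_M=\Gamma_S\cap M$. A divisible subgroup of $\G(\Q_S)$ has at most one lift to $G$, so that lift is normalized by the preimage of its normalizer. In particular $M$ normalizes $N$ and each $U_\alpha$.

Let $G_i$ be generated by $U_{\pm\alpha_i}$. By (ii) it has finite index in the preimage of $\G_i(\Q_S)$, and being $\sigma$-compact it is open there. Thus $M_i=G_i\cap M$ is a closed normal subgroup of $M$ and a finite cover of $\mathbb M_i(\Q_S)$. Pushing forward the finite measure from (iii) gives an $M_i$-invariant probability measure $\mu_i$ on $M_i/\ov{M_i\cap\Gamma_M}$. Such a measure is unique, so it is invariant under conjugation by $\Gamma_M$.

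\subsection{Averages of apartments}
Orient simplices by ordering their types. Write $\widetilde\Delta_*$ for augmented real simplicial chains and $\rho\colon\widetilde\Delta_*(T)\to\widetilde\Delta_*(T)_\Gamma$ for the projection. Let $\cV$ be the finite-dimensional real vector space spanned by the chain maps
\[\rho\circ g\colon\widetilde\Delta_*(\sA)\to\widetilde\Delta_*(T)_\Gamma,\qquad g\in\G(\Q).\]

\begin{lemma}\label{lem:psi}
There is a bounded function $\psi\colon G\to\cV$ such that, for all $x\in G$:
\begin{itemize}
\item[(a)] $\psi(kx\lambda)=\psi(x)$ for $k\in\sK$ and $\lambda\in\Gamma_M$;
\item[(b)] $\psi(xu)=\psi(x)$ on $\{\alpha\ge0\}$ for $u\in U_\alpha$ and every $\alpha$;
\item[(c)] $\psi(g)(\sigma_I)=\rho(g\sigma_I)$ for $g\in\Gamma_S$ and every $I$;
\item[(d$_i$)] $\psi(xl)=\psi(x)$ on $\{\alpha_i\le0\}$ for $l\in M_i$, where $i=1,\dots,n$.
\end{itemize}
\end{lemma}

\begin{proof}
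Since $G=\sK\Gamma_S$ and $\sK\cap\Gamma_S=\Gamma$, we may start with $\psi(kg)=\rho\circ g$. This satisfies (a) and (c). Any function satisfying (a) is locally constant, so (b) follows from the density of $\Gamma_S\cap U_\alpha$ in $U_\alpha$. We now achieve (d$_i$) for one $i$ at a time.

Suppose two chain maps $f,f'$ agree on the wall $\{\alpha_i=0\}$. Let $[f\,|\,f']$ be the chain map equal to $f$ on $\{\alpha_i\ge0\}$ and to $f'$ on $\{\alpha_i\le0\}$. By (b), the map $[\psi(x)\,|\,\psi(xy)]$ is defined for all $y\in G_i$. It lies in $\cV$, by induction on the length of $y$ as a word in $U_{\pm\alpha_i}$. Indeed, replacing $y$ by $yu$ does not change it if $u\in U_{-\alpha_i}$, and adds $\psi(xyu)-\psi(xy)$ to it if $u\in U_{\alpha_i}$. We may therefore define
\[\psi'(x)=\int[\psi(x)\,|\,\psi(xl)]\,d\mu_i(l)\ \in\ \cV .\]
This function is bounded, and it satisfies (d$_i$) because $\mu_i$ is $M_i$-invariant. It retains (a) because $\mu_i$ is invariant under conjugation by $\Gamma_M$. It retains (c) because $\sigma_I\subset\{\alpha_i\ge0\}$. It retains (b), and each (d$_j$) already achieved, because $M$ normalizes $U_\alpha$ and $M_j$.
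\end{proof}

\begin{lemma}\label{lem:Phi}
There is a function $\Phi\colon\Gamma\backslash\Gamma_S\to\cV$ with $\Phi(g)(\sigma_I)=\rho(g\sigma_I)$ for all $I$, and with the following invariance for $y\in\Gamma_S$. If $y$ lies in $\mathbb M(\Q)$ or $\mathbb N(\Q)$, then $\Phi(gy)=\Phi(g)$. If $y\in\UU_{-\alpha_i}(\Q)$, then $\Phi(gy)=\Phi(g)$ on $\{\alpha_i\le0\}$.
\end{lemma}

\begin{proof}
The big cell $NP^-$ is open with complement of measure zero. So for almost every $k\in\sK$, the set $gN\cap kP^-$ is a single point $\xi(g,k)$, which varies continuously with $k$. Using Haar probability measure on $\sK$, set
\[\Phi(g)=\int_\sK\psi(\xi(g,k))\,dk .\]
The value on $\sigma_I$ follows from (b) and (c), since $N$ is generated by positive root groups. We have $\xi(\gamma g,\gamma k)=\gamma\xi(g,k)$ for $\gamma\in\Gamma$. Also $\xi(gy,k)=\xi(g,k)$ for $y\in N$, and $\xi(gy,k)=\xi(g,k)y$ for $y\in\Gamma_M$. Together with (a), these identities give everything except the last assertion.

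Let $y\in U_{-\alpha_i}$. Write $N=U_{\alpha_i}N_i$, where $N_i$ lifts the unipotent radical of the parabolic subgroup fixing $\sigma_{\{i\}}$. That parabolic meets $\mathbb{MN}^-$ in $\mathbb M\UU_{-\alpha_i}$, and $G_i$ normalizes $N_i$. Hence
\[\xi(g,k)^{-1}\xi(gy,k)\ \in\ NyN\cap P^-\ \subset\ G_iN_i\cap P^-\ =\ M_iU_{-\alpha_i}.\]
By (b) and (d$_i$), the integrands for $g$ and $gy$ agree on $\{\alpha_i\le0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:building}]
Let $\sA^I=\bigcap_{i\in I}\{\alpha_i\le0\}$. It contains $\sigma_I$, and $\sA^{I'}\subset\sA^I$ for $I'\supset I$. It is a ball or sphere of dimension $n-1$, hence Cohen--Macaulay. So $\sA^I_J=\sA^I\cap T_J$ has no reduced homology below degree $|J|-1$. By induction on dimension, starting with the empty face, choose for each $\sigma_I\subset T_J$ of dimension less than $|J|-1$ a chain $h\sigma_I$ in $\sA^I_J$ with
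\[\partial h\sigma_I=\sigma_I-h\partial\sigma_I.\]
Put $h=0$ in dimension $|J|-1$. In every dimension, $\zeta_I=\sigma_I-\partial h\sigma_I-h\partial\sigma_I$ is a cycle of $\sA\cap T_J$.

Write each simplex $o$ of $T_J/\Gamma$, including the empty one, as $\rho(g_o\sigma_I)$. For each of its facets $o'=\rho(g_o\sigma_{I'})$, write $g_o=\gamma g_{o'}y$, where $\gamma\in\Gamma$ and $y$ is a word in the listed generators of the stabilizer of $\sigma_{I'}$. Apply the preceding lemmas with $\Omega$ containing all the $g_o$ and all the letters of these finitely many words. Then $\Phi(g_o)=\Phi(g_{o'})$ on $\sA^{I'}$.

Define $\bar h(o)=\Phi(g_o)(h\sigma_I)$. The previous paragraph gives $\bar h\partial o=\Phi(g_o)(h\partial\sigma_I)$, and so
\[o-\partial\bar ho-\bar h\partial o=\Phi(g_o)(\zeta_I).\]
Since $\Phi(g_o)\in\cV$, the right side is the image under $\rho$ of a cycle of $T_J$. Thus every cycle of $T_J/\Gamma$ is homologous to the image of a cycle of $T_J$.
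\end{proof}

\section{Exactness of the first page}\label{sec:exact}

We return to the settings (S) and (L). Let $\Gamma'_F$ and $\Gamma_F''$ be the kernels of the actions of $\Gamma_F$ on $C(F)$ and on $\cT_{>F}$, respectively.

\begin{theorem}\label{thm:main}
In either setting, the following hold.
\begin{enumerate}
\item For $p<r$, the map $H^\BM_*(\Fil_pX^\trop)\to H^\BM_*(\Fil_{p+1}X^\trop)$ is zero.
\item The sequence $0\to H^\BM_{r+q}(X^\trop)\to E^1_{r,q}\to\cdots\to E^1_{0,q}\to0$ is exact for all $q$.
\item There is an isomorphism
\[H^\BM_{r+q}(X^\trop)\cong\bigoplus_{i=0}^r\bigoplus_{F\in\Pi_i}\Big(H^\BM_{i+q}\big(C(F)^*/\Gamma_F''\big)\otimes\widetilde H_{r-i-1}\big(|\cT_{>F}|/\Gamma_F'\big)\Big)_{\Gamma_F}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cT^p\subset\cT$ consist of the elements of rank at most $p$. Write $\Delta_*$ for unaugmented rational chains of an order complex.

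\emph{Step 1: resolving $K^p$.} Let
\[\widehat K^p=\bigoplus_{c=(F_0<\dots<F_j)\subset\cT^p}K(F_0)\otimes c\ \subset\ K\otimes\Delta_*(\cT^p).\]
This is a subcomplex, and the augmentation of $\Delta_*$ gives a map $\widehat K^p\to K^p$. Filter both sides by the degree in $K$. The associated graded map is the sum over $F$ of the maps $K[F]\otimes\Delta_*(\cT^p_{\ge F})\to K[F]$, with zero differential on $K[F]$. Each is a $\Gamma_F$-equivariant homotopy equivalence, as $\cT^p_{\ge F}$ has least element $F$. So $\widehat K^p_\Gamma\to K^p_\Gamma$ is a quasi-isomorphism. By Proposition~\ref{prop:K}, the complexes $\widehat K^p_\Gamma$ compute $H_*^\BM(\Fil_pX^\trop)$ compatibly in $p$.

\emph{Step 2: a second filtration.} Let $\widehat K^p_{\ge i}$ be the subcomplex where $\rk F_0\ge i$. Put $B^p(F)=\Delta_*(\cT^p_{\ge F})/\Delta_*(\cT^p_{>F})$, which is the augmented chain complex of $\cT^p_{>F}$ shifted up by one. The filtration splits in each degree as a filtration of $\Gamma$-modules. We therefore have exact sequences
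\begin{equation}\label{eq:ses}
0\to(\widehat K^p_{\ge i+1})_\Gamma\to(\widehat K^p_{\ge i})_\Gamma\to\bigoplus_{F\in\Pi_i}\big(K(F)\otimes B^p(F)\big)_{\Gamma_F}\to0\qquad(0\le i\le p).
\end{equation}
Fix $F\in\Pi_i$, and take $\Gamma_\ell,\Gamma_h$ from Lemma~\ref{lem:split}. By Lemma~\ref{lem:split}(3) and Section~\ref{sec:buildings}, the homology $H_*(B^p(F))$ is concentrated in degree $p-i$ and surjects onto $H_*(B^p(F)_{\Gamma_h})$. In (L) with $i<p=r$ this holds because both vanish, the poset being a cone with apex $V$. Lemma~\ref{lem:split}(1), the K\"unneth formula and transfer now give a surjection
\begin{equation}\label{eq:onto}
H_*(K(F)_{\Gamma_\ell})\otimes H_*(B^p(F))\twoheadrightarrow H_*\big((K(F)\otimes B^p(F))_{\Gamma_F}\big).
\end{equation}

\emph{Step 3: lifting cycles.} For $F'>F$, let $K'(F')\subset K(F')$ be the exterior algebra on the nonzero $\Gamma_\ell$-fixed points of $C(F')^*$. It is acyclic by Lemma~\ref{lem:split}(2). Put $K'(F)=\Q\cdot1$, and form the subcomplex
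\[Q^p(F)=\bigoplus_{c=(F_0<\dots<F_j)\subset\cT^p_{\ge F}}K'(F_0)\otimes c\ \subset\ \widehat K^p,\]
on which $\Gamma_\ell$ acts trivially. Discarding the terms with $F_0>F$ defines a surjection $Q^p(F)\to B^p(F)$. Its kernel is acyclic, as one sees by filtering by $j$. So this map is a quasi-isomorphism.

Since $\partial$ is a derivation, the rule $z\otimes(w\otimes c)\mapsto(z\wedge w)\otimes c$ defines a chain map
\begin{equation}\label{eq:mult}
K(F)_{\Gamma_\ell}\otimes Q^p(F)\longrightarrow(\widehat K^p_{\ge i})_\Gamma .
\end{equation}
On homology it lifts \eqref{eq:onto}. Hence all connecting maps of \eqref{eq:ses} vanish. For $p=r$ this gives (3), once the coinvariants by $\Gamma_F$ are taken in two stages: first by $\Gamma'_F\Gamma''_F$, then by the finite quotient.

\emph{Step 4: conclusion.} Step 3 also shows that $H_*(\widehat K^p_\Gamma)$ is spanned by the images of the spaces $H_*(K(F)_{\Gamma_\ell})\otimes H_*(Q^p(F))$. The maps \eqref{eq:mult} are compatible as $p$ varies. If $p<r$, then $H_*(Q^p(F))\to H_*(Q^{p+1}(F))$ is zero, since its source lies in degree $p-i$ and its target in degree $p+1-i$. This proves (1).

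By (1), the long exact sequences of the filtration break into short exact sequences
\[0\to H^\BM_{p+q}(\Fil_pX^\trop)\to E^1_{p,q}\to H^\BM_{p-1+q}(\Fil_{p-1}X^\trop)\to0\qquad(0\le p\le r).\]
Splicing them gives (2).
\end{proof}

Theorem~\ref{main:exact} is part (2) in setting (S), combined with the comparison isomorphism in \eqref{eq:ss}.

\part{Applications to arithmetic groups and moduli spaces}

\section{Unstable classes and Hopf structures for every imaginary quadratic field}\label{sec:unitary}

Write $\mathbf H_{s,t}=\bigoplus_PH^\BM_{s+t}(\PD(P)/\GL(P))$, summed over the isomorphism classes of projective $R$-modules of rank $s$. Since $\GL_s(\mathbb C)$ is connected, all group actions on cones in this section preserve orientation.

\begin{proof}[Proof of Theorem~\ref{main:unitary}(1) and (2)]
Let $s<q$. By Steinitz's theorem, every projective module of rank $s$ is a summand of $R^q$, and every isomorphism between two such summands extends to $R^q$. So in setting (L) for $\GL_q(R)$, the space $\Fil_sX^\trop$ is independent of $q>s$, and $E^1_{s,t}=\mathbf H_{s,t}$. Theorem~\ref{thm:main}(2) for large $q$ gives (1).

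For (2), take $r=n+1$ and $t=n^2-n-k$. By Poincar\'e duality, $E^1_{n+1,t}=H^{2n+k}(\Gamma)$ and $E^1_{n,t}=\bigoplus_WH^k(\ov\Gamma_W)$. The term $E^1_{n-1,t}$ is a sum of cohomology groups in degree $k-2n+2<0$. Exactness at $E^1_{n,t}$ gives the surjection.
\end{proof}

In particular, for $n\ge2$ the dimension of $H^{2n}(\GL_{n+1}(R))$ is at least the class number of $E$.

Write $R=\Z[\omega]$ and $\delta=\omega-\bar\omega$. On $\Lambda=R^g\oplus R^g\oplus R$, with coordinates $v=(x,y,z)$, put
\[B(v,v')=\textstyle\sum_ix_i\bar y_i'+\omega z\bar z',\qquad J(v,v')=B(v,v')-\ov{B(v',v)}.\]
The form $J$ is skew-Hermitian of signature $(g+1,g)$ and Witt index $g$. Let $\G=\SU(J)$ and $\Gamma=\SU(\Lambda)$, and define $\cA_{g+1,g}=\Gamma\backslash D$. For $g=0$ this is a point.

\begin{lemma}\label{lem:witt}
Every projective module of rank at most $g$ is isomorphic to an isotropic summand of $\Lambda$. Every isomorphism $\phi\colon Q\to Q'$ between isotropic summands extends to an element of $\Gamma$.
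\end{lemma}

\begin{proof}
A projective module of rank $g$ has the form $aR^g$ with $a\in\GL_g(\mathbb A_{E,f})$. By strong approximation, the translate of $\Lambda$ by $\mathrm{diag}(a,{}^t\bar a^{-1},\ov{\det a}/\det a)\in\G(\mathbb A_f)$ is isometric to $\Lambda$. It has $aR^g$ as an isotropic summand. Modules of smaller rank are summands of $R^g$, so the first claim follows.

Let $P$ be an isotropic summand of rank $g$. We claim that $J$ maps $\Lambda$ onto the dual of $P$. If not, there are a prime ideal $\mathfrak p$ and $v=(x,y,z)\in P\setminus\mathfrak pP$ with $J(v,\Lambda)\subset\mathfrak p$. Then $x\equiv y\equiv0$ modulo $\mathfrak p$, so $z\notin\mathfrak p$ and $\delta\in\mathfrak p$. Thus $\mathfrak p$ is ramified over a prime $\ell$, and $x_i\bar y_i\in\ell R$. This gives the contradiction $0=J(v,v)/\delta\equiv z\bar z\not\equiv0\pmod\ell$.

Now fix any prime $\ell$ and a basis $e_1,\dots,e_g$ of $P\otimes\Z_\ell$. Choose $f_j\in\Lambda\otimes\Z_\ell$ so that $(J(e_i,f_j))$ is the identity matrix. Replacing $f_i$ by $f_i-\sum_jB(f_i,f_j)e_j$ makes the span of the $f_i$ isotropic. Choose a generator $w$ of the orthogonal complement of all the $e_i$ and $f_i$ so that the basis $(e,f,w)$ has determinant $1$. Comparing Gram determinants gives $J(w,w)=\delta$. So $(e,f,w)$ is the image of the standard basis under $\SU(\Lambda\otimes\Z_\ell)$.

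Each isotropic summand lies in one of rank $g$. Hence $\phi$ extends to some $\kappa\in\prod_\ell\SU(\Lambda\otimes\Z_\ell)$, and by the same argument over $\Q$ to some $\gamma\in\G(\Q)$. The pointwise stabilizer $\mathbb S$ of $Q$ is an extension of a trivial or isotropic special unitary group by a unipotent group, so it has strong approximation. If $s\in\mathbb S(\Q)$ is close to $\gamma^{-1}\kappa$, then $\gamma s$ lies in $\Gamma$ and extends $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:unitary}(3)]
Boundary components correspond to isotropic summands $P$, with cones $\PD(P)$ \cite[\S2]{ABBCV}. By Lemma~\ref{lem:witt}, the first page for $\cA_{g+1,g}$ is $\mathbf H_{s,t}$ for $s\le g$. Theorem~\ref{main:exact} gives
\[\dim W_0H_c^{g+k}(\cA_{g+1,g})=\sum_{s\le g}(-1)^{g-s}\dim\mathbf H_{s,k}.\]

We finish as in \cite{BCGP,ABBCV}. By Borel--Serre duality, $\mathbf H_{s,t}=\bigoplus_PH_t(\GL(P);\mathrm{St}\otimes\Q)$. These groups form a connected graded-commutative Hopf algebra $\mathbf H$ for any number ring \cite[\S1.7]{BCGP}; see also \cite{AMP}. The class $e\in\mathbf H_{1,0}$ belonging to $P=R$ is odd and primitive. So $\mathbf H$ is free over its Hopf subalgebra $\Q[e]/(e^2)$ by \cite[Theorem 4.4]{MM}. The dimension of the Hopf algebra $\mathbf H/(e)$ in bidegree $(g,k)$ is therefore the alternating sum above. Its graded dual is a graded-cocommutative Hopf algebra with the required underlying bigraded vector space.
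\end{proof}

\section{Cohomology in all degrees for \texorpdfstring{$\cA_g$}{Ag} with level structure}\label{sec:level}

In the \emph{symplectic case}, $\Lambda=\Z^{2g}$ carries the standard form $J$, and $\Gamma=\Sp_{2g}(\Z)[m]$. In the \emph{linear case}, $\Lambda=\Z^g$ carries the zero form, and $\Gamma=\GL_g(\Z)[m]$. In both, $\cT$ is the poset of isotropic summands $W\subset\Lambda$, and $C(W)\subset\mathrm{Sym}^2(W_\R)$ is the positive definite cone. The stabilizer $\Gamma_W$ acts on $W$ as $\GL(W)[m]$; see \cite[\S4.1]{ABBCV}. A \emph{frame}, over $\Z$ or $\Z/m$, is an ordered basis of a free isotropic summand.

\subsection{Betti numbers}

\begin{lemma}\label{lem:lift}
Two frames in $\Lambda$ that are congruent modulo $m$ differ by an element of $\Gamma$. If $w$ is a frame in $\Lambda$, then every frame modulo $m$ extending its reduction lifts to a frame extending $w$. Here a full basis in the linear case is required to have determinant $\pm1$.
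\end{lemma}

\begin{proof}
First exclude full bases in the linear case. Then $\Sp_{2g}$, respectively $\SL_g$, is transitive on frames of a given length, over both $\Z$ and $\Z/m$. The stabilizer of a standard frame is an extension of a smaller group of the same kind by a unipotent group, and reduction modulo $m$ is surjective on it. Both claims follow. For full bases the first claim is immediate, and the second follows from the surjectivity of reduction on $\SL(\Lambda/\langle w\rangle)$.
\end{proof}

So for $p\ge1$, the number $\pi_{g,p,m}$ counts symplectic frames of length $p$ modulo $m$, up to the free action of the image of $\GL_p(\Z)$. There are $\prod_{j<p}m^{2g-j}\prod_{\ell\mid m}(1-\ell^{-2(g-j)})$ such frames, where $\ell$ runs over primes. Dividing, we find
\begin{equation}\label{eq:pi}
\pi_{g,p,m}=\epsilon_m\,m^{2gp-\binom p2-p^2+1}\prod_{\ell\mid m}\frac{\prod_{i=g-p+1}^g(1-\ell^{-2i})}{\prod_{i=2}^p(1-\ell^{-i})},\qquad\pi_{g,0,m}=1,
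\end{equation}
with $\epsilon_m=1$ for $m\le2$ and $\epsilon_m=\frac12$ otherwise.

\begin{proof}[Proof of Theorem~\ref{main:betti}]
By Poincar\'e duality, $\dim E^1_{p,q}=\pi_{g,p,m}\,b_p\big(\binom p2-q\big)$. Take the Euler characteristic of the sequence in Theorem~\ref{main:exact}, with $r=g$ and $q=\binom g2-k$.
\end{proof}

\begin{example}
Let $g=m=3$. The numbers $\pi_{3,p,3}$ are $1,364,3640,1120$. The group $\GL_2(\Z)[3]$ is free of rank $3$. The group $\GL_3(\Z)[3]$ has cohomological dimension $3$ and Euler characteristic $0$. It has $b_3(1)=0$ and $b_3(3)=27$ by \cite{LS}, so $b_3(2)=26$. Hence the top-weight Betti numbers of $\cA_3[3]$ in degrees $6,7,8,9$ are
\[1120,\qquad0,\qquad26\cdot1120-3640=25480,\qquad27\cdot1120-3\cdot3640+364-1=3^9,\]
and all the others vanish.
\end{example}

\subsection{Frames modulo \texorpdfstring{$m$}{m}}
From now on $m\ge3$. For $W\in\cT$, define a simplicial complex $\cI_W$ with vertices in $\Lambda/m\Lambda$. Its simplices are the reductions of the sets of vectors that extend a basis of $W$ to a frame. It depends only on the $\Gamma$-orbit of $W$, and $\cI_{W'}\subset\cI_W$ if $W\subset W'$.

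Put $V_W=(W^\perp/W)\otimes\Z/m$. By Lemma~\ref{lem:lift}, a set of vectors in $W^\perp/mW^\perp$ is a simplex exactly when it maps bijectively to a frame of $V_W$, subject to the determinant condition for full bases in the linear case.

\begin{lemma}\label{lem:conn}
The complex $\cI_W$ is $(n-2)$-connected, where $n=g-\rk W$.
\end{lemma}

\begin{proof}
For a linear form $\lambda$ on $V_W$, let $\cI_W(\lambda)$ be the full subcomplex on the vertices killed by $\lambda$. We prove by induction on $n$ that $\cI_W(\lambda)$ is $(n-2)$-connected, for all $\lambda$ in the symplectic case and for $\lambda=0$ in the linear case. For $n\le1$ we need only that it is nonempty when $n=1$, and the vector $e$ chosen below is a vertex. So let $n\ge2$. The link of a simplex with $k$ vertices has the form $\cI_{W'}(\lambda')$ with $\rk W'=\rk W+k$. It is $(n-k-2)$-connected by induction.

We claim that for every linear form $\mu$ on $V_W$, each map $S^j\to\cI_W(\lambda)$ with $j\le n-2$ is homotopic to a map into $\cI_W(\lambda)\cap\cI_W(\mu)$. Represent the values of $\mu$ in $\{0,\dots,m-1\}$, and let $\cI^t\subset\cI_W(\lambda)$ be the full subcomplex where $\mu\le t$. For $t\ge1$, consider the simplices $\sigma$ all of whose vertices have $\mu=t$, in order of increasing dimension. We obtain $\cI^t$ from $\cI^{t-1}$ by attaching the contractible complexes $\sigma*Z_\sigma$ along $\partial\sigma*Z_\sigma$, where $Z_\sigma=\mathrm{link}(\sigma)\cap\cI^{t-1}$.

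For a vertex $v_0$ of $\sigma$, the rule $v\mapsto v-\lfloor\mu(v)/t\rfloor v_0$ retracts $\mathrm{link}(\sigma)$ simplicially onto $Z_\sigma$. If $\sigma$ has $k$ vertices, then $Z_\sigma$ is thus $(n-k-2)$-connected, and $\partial\sigma*Z_\sigma$ is $(n-3)$-connected. So the pair $(\cI^t,\cI^{t-1})$ is $(n-2)$-connected, which proves the claim.

In the symplectic case, write $\lambda=cJ(e,\cdot)$ with $e$ unimodular in $V_W$, and choose $f$ with $J(e,f)=1$. The claim moves a sphere into $\cI_W(J(e,\cdot))\subset\cI_W(\lambda)$. Applied to that complex with $\mu=J(f,\cdot)$, it moves the sphere into the orthogonal complement of $\langle e,f\rangle$. There the sphere lies in the link of the vertex $e$, so it is null-homotopic.

In the linear case, choose $\mu$ and $e$ over $\Z$ with $\mu(e)=1$. It suffices to extend the inclusion $\cI_W(\mu)\subset\cI_W$ over the cone on $\cI_W(\mu)$. The $(n-3)$-skeleton lies in the link of $e$, so we cone it to $e$. Let $\{v_1,\dots,v_{n-1}\}$ be a top simplex of $\cI_W(\mu)$, and let $u$ be the determinant of $(v_1,\dots,v_{n-1},e)$ in $V_W$, which is a unit. The sphere $\partial\{v_1,\dots,v_{n-1},e\}$ lies in the link of the vertex $u^{-1}(v_1+\dots+v_{n-1}+e)$, so it can be filled.
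\end{proof}

\subsection{The homotopy type of the link}
Let $L_p$ be the link of $\Fil_pX^\trop$. We identify it with the level set at $1$ of the function that is linear on each cone of $\Sigma$ and equal to $1$ on primitive generators. It has a finite triangulation in which each open simplex lies in one stratum.

\begin{proposition}\label{prop:null}
In both cases, $L_p\to L_{p+1}$ is null-homotopic for $1\le p<g$.
\end{proposition}

\begin{proof}
Let $\cP$ be the poset of $\Gamma$-orbits in $\cT^p$. It has a least element, so $|\cP|$ is contractible. We construct a map $\phi\colon|\cP|\to\cI_0$ that sends each simplex $(W_0<\dots<W_j)$ into the $j$-skeleton of $\cI_{W_0}$. By induction the boundary of that simplex already maps into the $(j-1)$-skeleton of $\cI_{W_0}$. Since $\rk W_0+j\le p<g$, we have $j-1\le g-\rk W_0-2$. Lemma~\ref{lem:conn} and cellular approximation supply the extension.

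Let $q\in C(W)$, and let $y=\sum t_iv_i$ be a point of the cone over $\cI_W$. Lift the $v_i$ to vectors $\tilde v_i$ extending a basis of $W$ to a frame, and set
\[q\oplus y=\big[\,q+\textstyle\sum t_i\tilde v_i^{\,2}\,\big]\in X^\trop .\]
By Lemma~\ref{lem:lift}, this is independent of the lifts and depends on $q$ only through its class in $X^\trop$. Lifts that serve for $W$ also serve for each summand of $W$. So on the product of a closed cone of $\Sigma$ and the cone over a simplex, $\oplus$ is induced by one linear map into a rational polyhedral cone. By (F3), $\oplus$ is continuous.

Write $W(q)\in\cP$ for the stratum of $q$, and consider the compact polyhedron
\[Z=\{(q,x)\in L_p\times|\cP|:x\in|\cP_{\ge W(q)}|\}.\]
The projection $Z\to L_p$ is piecewise linear with contractible fibers, so it is a homotopy equivalence. For $(q,x)\in Z$ and $t\in[0,1]$, the point $(1-t)q\oplus t\phi(x)$ is defined and nonzero. If $x$ lies in the open simplex $(W_0<\dots<W_j)$, then its rank is at most $\rk W_0+j+1\le p+1$. After rescaling, this is a homotopy from $Z\to L_p\to L_{p+1}$ to a map that factors through $|\cP|$.
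\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:homotopy}]
We have $H^\BM_*(\Fil_pX^\trop)=\widetilde H_{*-1}(L_p)$ with any coefficients, and $L_0=\emptyset\ne L_1$. So Proposition~\ref{prop:null} gives the exact sequence, by the splicing in Theorem~\ref{thm:main}.

Since $\GL(W)[m]$ is torsion-free, the orbits of nonzero perfect cones are the cells of a CW structure on $L_g$. Perfect cones are generated by rank one forms, so those of rank $g$ have dimension at least $g$. The $(g-2)$-skeleton of $L_g$ therefore lies in $L_{g-1}$. By Proposition~\ref{prop:null}, $L_g$ is $(g-2)$-connected.

For the decomposition we use the following theorem \cite[\S2]{BWW}. Let $f\colon\cP\to\cQ$ be a map of finite posets. Suppose that each $f^{-1}(\cQ_{\le x})$ is nonempty, and that $|f^{-1}(\cQ_{<x})|\to|f^{-1}(\cQ_{\le x})|$ is null-homotopic for nonminimal $x$. Then
\[|\cP|\simeq|\cQ|\vee\bigvee_{x\in\cQ}|f^{-1}(\cQ_{\le x})|*|\cQ_{>x}|.\]

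Take $\cP$ to be the face poset of the triangulation of $L_g$ in the symplectic case. Let $\cQ=\cQ_g$ be the poset of orbits of nonzero isotropic summands, and let $f$ record the stratum. For $W$ of rank $p$, the map $C(W)^*/\GL(W)[m]\to X^\trop$ is injective. Indeed, if $\gamma\in\Gamma$ carries a summand $U\subset W$ into $W$, then $\gamma|_U$ extends to an element of $\GL(W)[m]$ by the linear case of Lemma~\ref{lem:lift}. So $|f^{-1}(\cQ_{\le W})|=Y_p$, and the null-homotopy hypothesis is the linear case of Proposition~\ref{prop:null}.

By Lemma~\ref{lem:lift}, an element of $\cQ_g$ is a nonzero free isotropic summand of $(\Z/m)^{2g}$ together with a generator of its top exterior power up to sign; compare \cite[\S2.2]{ABBCV2}. The strict order is strict inclusion of the summands. Hence $\cQ_{>W}\cong\cQ_{g-p}$, and
\[L_g\simeq\bigvee_{p=0}^g\bigvee_{\pi_{g,p,m}}Y_p*|\cQ_{g-p}|.\]

For each $n\ge2$, the $(n-1)$-dimensional complex $|\cQ_n|$ is thus a homotopy retract of an $(n-2)$-connected space. So it has the homotopy type of a wedge of $(n-1)$-spheres, as does the finite set $|\cQ_1|$. Let $s_n$ be the number of spheres, with $s_0=1$. Sorting the chains of the contractible poset $\cQ_n\cup\{0\}$ by their least element gives $\sum_p(-1)^{n-p}\pi_{n,p,m}s_{n-p}=1$. Finally, the join of $Y_p$ with a wedge of $s$ spheres of dimension $n-1$ is homotopy equivalent to a wedge of $s$ copies of $\Susp^nY_p$.
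\end{proof}

Integral exactness does not extend to all congruence subgroups.

\begin{example}\label{ex:torsion}
Let $\Gamma\subset\Sp_6(\Z)$ be the preimage of a subgroup of order $7$ in $\Sp_6(\mathbb F_3)$. Since $3$ has order $6$ modulo $7$, this subgroup acts irreducibly on $\mathbb F_3^6$. So the stabilizer in $\Gamma$ of any nonzero isotropic subspace lies in $\Sp_6(\Z)[3]$. Thus $\Z/7$ acts freely on the simply connected space $LA_3^\trop[3]$, with quotient the link of $X^\trop$. It follows that
\[H_2^\BM(X^\trop;\Z)\cong\Z/7.\]
The strata of rank $3$ are copies of $\PD_3/\GL_3(\Z)[3]$, whose perfect cones all have dimension at least $3$. Hence $E^1_{3,-1}=0$ with integer coefficients, and the edge map $H_2^\BM(X^\trop;\Z)\to E^1_{3,-1}$ is not injective.
\end{example}

\end{document}
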